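# Sharp weak convergence rates for the Lévy-driven stochastic heat equation on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lang, Papini and Schwarz proved weak rates for spectral and Euler approximations of the Lévy-driven heat equation on the sphere. For general noise, their rate decreases with the polynomial order of the test function. We determine the exact exponents in space and time for a larger family of test functions, under the minimal moment assumption. Only growth in norms stronger than that of the noise causes a loss. In particular, twice the strong rate holds for general Lévy noise and natural test functions of every polynomial order. For test functions with a locally Lipschitz derivative we also find the exact exponents, without the logarithmic or $\varepsilon$ losses of earlier work.

## 1. Setting and previous results

Let $H=L^2(\mathbb S^2)$ and $A=-\Delta_{\mathbb S^2}$. Write $\lambda$ for an eigenvalue of $A$, and $\Lambda=1+\lambda$. The space $H^s$ has norm $\|f\|_s=\|(1+A)^{s/2}f\|$. For $N\in[1,\infty]$, let $P_N$ project onto the modes with $\Lambda\le N^2$. Truncation at spherical harmonic degree $\kappa$ corresponds to $N=\kappa+1$.

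Fix $T>0$ and $\eta>-1$. Put $\beta=\eta+1$ and $\eta_-=\max\{-\eta,0\}$. For $p\ge1$, our assumption is:

**(M$_p$)** $L$ is a Lévy process in $H^\eta$ with $\mathbb E\|L(1)\|_\eta^p<\infty$, and $X_0\in L^p(\Omega;H)$ is independent of $L$.

The noise may have a drift, a Gaussian part and dependent coordinates. Its Lévy measure is $\nu$. The solution of $dX=-AX\,dt+dL$ at time $T$ is
$$X=e^{-TA}X_0+\int_0^Te^{-(T-t)A}\,dL(t).$$
For $h=T/n$, its approximation is
$$X^{N,h}=R^nP_NX_0+\sum_{j=1}^nR^{n-j+\delta}P_N\big(L(jh)-L((j-1)h)\big).$$
The backward scheme has $R=(1+hA)^{-1}$ and $\delta=1$, with no relation between $N$ and $h$. The forward scheme has $R=1-hA$ and $\delta=0$, with the stability condition $h\lambda\le1$ on the range of $P_N$.

We assume $h\le1$ and $n\ge n_0:=\lceil1+\eta/2\rceil$. We also allow $h=0$, meaning $X^{N,0}=P_NX$. Constants $C$ never depend on $h$ or on a spectral cutoff.

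**The result of Lang, Papini and Schwarz [1].** The mean-square rate is $N^{-\beta}+h^{\min\{1,\beta/2\}}$. For weak errors, they consider differentiable test functions with
$$\|\varphi'(f)\|_\varrho\le C(1+\|f\|_\varrho^q).\tag{1}$$
Assume $q\ge1$, (M$_{2q}$), $0\le\varrho\le\eta+1/q$, $X_0\in L^{2q}(\Omega;H^\varrho)$ and $hN^2\le C$. Their Corollaries 3.5 and 4.6 give the weak rate
$$N^{-(\beta+\varrho)}+h^{\min\{1,(\beta+\varrho)/2\}}.$$
The best spatial exponent is thus $2\eta+1+1/q$. For $q>1$, they reach or approach $2\beta$ only for Wiener noise and for noise with rescaled i.i.d. coordinates. They leave strong $L^p$ rates and infinite-variance noise for future work.

**Other results.** The following works treat Euclidean domains or abstract Hilbert spaces.

- Kovács, Lindner and Schilling [2] obtain twice the strong rate, up to a logarithm, for $\beta\le1$ and bounded $\varphi''$.
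- Barth and Stüwe [3] obtain spatial order two, up to a logarithm, for $\eta=0$ and Lipschitz $\varphi'$.
- Andersson and Lindner [4] treat semilinear equations with Lipschitz $\varphi'$, losing $\varepsilon$ in the exponent. They treat stable-type noise in [5].
- Chen, Hong, Lei and Wang [6] allow multiplicative noise and $C^3$ test functions of polynomial growth. They obtain $N^{-2+\varepsilon}+h^{1-\varepsilon}$ for an exponential Euler scheme, with finite-variation jumps having exponential moments in $H^{1/2}$.
- Strong $L^p$ orders for a different class of Lévy-driven equations are studied in [7].

Some of these works cover finite elements or nonlinear equations, which we do not consider.

## 2. New results

Let $\varrho\in\mathbb R$ and $0\le w\le q$. Let $\mathcal T(\varrho,q,w)$ consist of the functions $\varphi:H^\beta\to\mathbb R$ such that
$$|\varphi(f)-\varphi(g)|\le c_\varphi(1+\|f\|_\eta+\|g\|_\eta)^{q-w}(1+\|f\|_\beta+\|g\|_\beta)^w\|f-g\|_{-\varrho}.\tag{2}$$
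Differentiability is not required. By the mean value theorem, a sufficient condition is
$$\|\varphi'(f)\|_\varrho\le c_\varphi(1+\|f\|_\eta)^{q-w}(1+\|f\|_\beta)^w.$$

**Theorem 1.** Assume (M$_{q+1}$), and put
$$r=\beta+\varrho-(w-1)_+,\qquad \tau=\min\Big\{1,\frac{r}{\max\{2,\eta+\varrho\}}\Big\}.$$
If $r>0$, then every $\varphi\in\mathcal T(\varrho,q,w)$ satisfies
$$\mathbb E\,|\varphi(X)-\varphi(X^{N,h})|\le Cc_\varphi\,(N^{-r}+h^\tau).$$

For fixed $w$, neither exponent depends on $q$. If $w\le2$, then $\tau=\min\{1,r/2\}$. The moment order $q+1$ cannot be lowered: for $\varphi(f)=|\int_{\mathbb S^2}f|^{q+1}$, it is needed for $\mathbb E\varphi(X)$ to be finite.

Here are three consequences.

**(a) The class (1).** For $0\le\varrho\le\beta$, interpolation between $H^\eta$ and $H^\beta$ shows that (1) implies (2) with $w=q(\varrho-\eta)_+$. The range treated in [1] is $w\le1$. In that range we need $q+1$ moments instead of $2q$, and no mesh coupling for the backward scheme. We also cover $w>1$, and infinite-variance noise when $q<1$.

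**(b) Rate doubling for every polynomial order.** For $\varphi\in\mathcal T(\beta,q,1)$, the rate is
$$N^{-2\beta}+h^{\min\{1,\beta\}}.$$
If $\eta>1$, this includes $\int_{\mathbb S^2}f^k$ for every integer $k\ge2$. Indeed, the standard product estimate gives $\|f^{k-1}\|_\beta\le C\|f\|_{L^\infty}^{k-2}\|f\|_\beta$, and $H^\eta\subset L^\infty$.

**(c) Moments of the norm.** The simulations in [1] use $\varphi(f)=\|f\|^p$ with $p\ge2$. Since $\varphi'(f)=p\|f\|^{p-2}f$, this function lies in $\mathcal T(\beta,p-1,1+(p-2)\eta_-)$. For general noise with $\eta\ge0$, the comparison is:

| | Moments needed | Spatial exponent | Temporal exponent |
|---|---|---|---|
| [1] | $2p-2$ | $2\eta+1+\frac1{p-1}$ | $\min\{1,\eta+\frac p{2(p-1)}\}$ |
| Theorem 1 | $p$ | $2\eta+2$ | $1$ |

The next theorem needs no Sobolev regularity of the gradient. For $p\ge2$, let $\mathcal S_p$ consist of the $\varphi\in C^1(H)$ with $\|\varphi'(0)\|\le c_\varphi$ and
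$$\|\varphi'(f)-\varphi'(g)\|\le c_\varphi(1+\|f\|+\|g\|)^{p-2}\|f-g\|.$$

**Theorem 2.** Assume (M$_p$) with $p\ge2$, and suppose $r_*:=2+\min\{\eta,p\eta\}>0$. Then every $\varphi\in\mathcal S_p$ satisfies
$$|\mathbb E\varphi(X)-\mathbb E\varphi(X^{N,h})|\le Cc_\varphi\big(N^{-r_*}+h^{\min\{1,r_*/2\}}\big).$$

For $L^2(\mathbb S^2)$-valued noise, this is $O(N^{-2}+h)$ for every polynomial order, with no logarithm.

**Theorem 3 (optimality).** Let $X_0=0$. For each $\eta>-1$, there is one Lévy process in $H^\eta$, with all moments finite, for which the following holds. Fix either scheme and admissible cutoffs $N(h)\ge h^{-1/2}$.

(i) Let $\varrho\ge0$, $0\le w\le q$ and $r>0$. There are $\varphi,\tilde\varphi\in C^1(H)\cap\mathcal T(\varrho,q,w)$ with
$$\limsup_{N\to\infty}N^r(\log N)^3\,|\mathbb E\varphi(X)-\mathbb E\varphi(P_NX)|=\infty,$$
$$\limsup_{h\to0}h^{-\tau}|\log h|^3\,|\mathbb E\tilde\varphi(X)-\mathbb E\tilde\varphi(X^{N(h),h})|=\infty.$$
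The $H^\varrho$ norms of their gradients are bounded if $w\le1$, and are at most $C(1+\|f\|_{\eta+w/q}^q)$ if $w>1$.

(ii) If $r_*>0$, the two divergence statements also hold for functions in $\mathcal S_p$, with exponents $r_*$ and $\min\{1,r_*/2\}$.

In the situation of (a), the functions in (i) satisfy (1). So the dependence on $q$ found in [1] is unavoidable for the whole class (1), although it disappears for the functions in (b).

**Theorem 4 (strong errors).** Assume (M$_p$). If $p\le2$, put $\gamma=\beta$. If $p>2$, take $\gamma\in[\eta+2/p,\beta]$ such that $\int\|z\|_{\gamma-2/p}^p\,\nu(dz)<\infty$; the value $\gamma=\eta+2/p$ is always allowed. Then $X$ and $X^{N,h}$ are uniformly bounded in $L^p(\Omega;H^\gamma)$, and for $\theta>0$,
$$\|X-X^{N,h}\|_{L^p(\Omega;H^{\gamma-\theta})}\le C\big(N^{-\theta}+h^{\min\{1,\theta/2\}}\big).$$

Whenever $\gamma=\beta$ is allowed for $p=q+1$, Hölder's inequality and (2) give the weak rate $N^{-(\beta+\varrho)}+h^{\min\{1,(\beta+\varrho)/2\}}$ for every $w\le q$. This recovers the two special cases of [1], with $q+1$ moments. For Wiener noise, $\nu=0$. For i.i.d. coordinates scaled by $O(\ell^{-\alpha/2})$ at degree $\ell$, the required integral is at most $C\sum_{\ell\ge1}\ell^{p\beta-1-p\alpha/2}$, which is finite for $\beta<\alpha/2$.

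The proofs of Theorems 1, 2 and 4 apply to any nonnegative self-adjoint $A$ with compact resolvent.

**Credit for methods.** Estimating weak errors through negative Sobolev norms comes from [8, 1]. Lemma 7 uses an interpolation between infinitely divisible laws of the kind developed in [9]. Mesh-dependent test functions were used for lower bounds in the Gaussian case in [10].

## 3. Preliminary estimates

### 3.1 Deterministic estimates

We identify functions of $A$ with their symbols. Put
$$S(s)=e^{-s\lambda},\quad S_h(s)=R^{\lfloor s/h\rfloor+\delta},\quad Q=e^{-T\lambda},\quad Q_h=R^n.$$
For the forward scheme, set $S_h=Q_h=0$ when $h\lambda>1$; the scheme does not use these modes. For $h=0$, set $S_h=S$ and $Q_h=Q$.

Write $I(F)=\int_0^TF(T-t)\,dL(t)$. Then
$$X=QX_0+I(S),\qquad X^{N,h}=P_NX^h,\qquad X^h:=Q_hX_0+I(S_h).$$

**Lemma 5.** Let $0\le s\le T$ and $\Sigma\in\{S,S_h\}$. Then $\Sigma$ takes values in $[0,1]$, is nonincreasing in $\lambda$, and satisfies
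$$\Sigma(s)\le\frac C{1+s\Lambda},\qquad\int_0^T\Sigma(s)\,ds\le\frac C\Lambda.\tag{3}$$
If $h\lambda\le1$, then
$$|S_h(s)-S(s)|\le Ch\lambda e^{-s\lambda/4},\qquad\Big|\int_0^s(S_h-S)\Big|\le Ch\lambda(s+h)e^{-s\lambda/4}.\tag{4}$$
For $K\le h^{-1/2}$ and every $\sigma\in\mathbb R$,
$$\|Qx\|_{\eta+2}+\|Q_hx\|_{\eta+2}\le C\|x\|,\qquad\|P_K(Q_h-Q)x\|_\sigma\le C_\sigma h\|x\|.\tag{5}$$

*Proof.* Suppose $y=h\lambda\le1$. Both schemes satisfy $0\le R\le e^{-y/2}$ and $|R-e^{-y}|\le y^2$. Hence
$$|R^k-e^{-ky}|\le2ky^2e^{-ky/2}.\tag{6}$$
For $s\in[kh,(k+1)h)$, both $|R^{k+\delta}-R^k|$ and $|e^{-s\lambda}-e^{-ky}|$ are at most $ye^{-ky/2}$. This gives the first part of (4).

On every admissible mode with $\lambda>0$, summing a geometric series gives
$$\int_0^{kh}S_h=\frac{1-R^k}\lambda.\tag{7}$$
Together with (6), this proves the second part of (4) at grid points. The first part controls the remaining interval, whose length is at most $h$.

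For the backward scheme, Bernoulli's inequality gives $S_h(s)\le(1+s\lambda)^{-1}$. Also $Q_h\le(1+T\lambda/n_0)^{-n_0}$, since $(1+T\lambda/n)^n$ increases with $n$. For the forward scheme, $S_h(s)\le2e^{-s\lambda/2}$ and $Q_h\le Q$. These bounds, (6) and (7) give (3) and (5). Monotonicity is immediate. ∎

A *kernel* is a deterministic, strongly measurable family $F(s)$, $0<s<T$, of bounded operators from $H^\eta$ to a separable Hilbert space. Put
$$[F]=\sup_{\|z\|_\eta\le1}\Big(\int_0^T\|F(s)z\|^2ds\Big)^{1/2}.$$
If $F$ has symbol $f(s,\lambda)$ and $k\ge2$, Minkowski's inequality gives
$$\Big(\int_0^T\|F(s)z\|_\sigma^k\,ds\Big)^{1/k}\le\|z\|_{\sigma'}\sup_\lambda\Lambda^{(\sigma-\sigma')/2}\|f(\cdot,\lambda)\|_{L^k(0,T)}.\tag{8}$$

### 3.2 A mixed moment inequality

Let $\mathcal N$ be the jump measure of $L$, with intensity $\mu=ds\otimes\nu$. The Lévy–Itô decomposition [11, Theorem 4.23] is
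$$L(t)=tb_0+\sum_kB_k(t)\zeta_k+\int_0^t\!\!\int_{\|z\|_\eta\le1}z\,d\tilde{\mathcal N}+\int_0^t\!\!\int_{\|z\|_\eta>1}z\,d\mathcal N.$$
Here the $B_k$ are independent Brownian motions and $\sum_k\|\zeta_k\|_\eta^2<\infty$. Under (M$_p$),
$$\int_{\|z\|_\eta\le1}\|z\|_\eta^2\,d\nu+\int_{\|z\|_\eta>1}\|z\|_\eta^p\,d\nu<\infty.$$
Thus $I(F)$ is defined term by term whenever $[F]<\infty$. In particular, (3) and (8) show that $X,X^h\in H^\beta$ almost surely. From now on, we index jumps by their age $s=T-t$.

We use two standard facts. The first is Kunita's inequality in Hilbert spaces (see [12]). For deterministic $u$ and $k\ge2$,
$$\mathbb E\Big\|\int u\,d\tilde{\mathcal N}\Big\|^k\le C_k\Big(\int\|u\|^2d\mu\Big)^{k/2}+C_k\int\|u\|^kd\mu.$$

The second is Mecke's formula. Suppose $\mu(\mathcal B)<\infty$, and let $y_1,\dots,y_M$ be the atoms of $\mathcal N$ in $\mathcal B$. For nonnegative functions $v,u_1,\dots,u_k$,
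$$\mathbb E\Big[v(M)\sum_{j_1,\dots,j_k\text{ distinct}}\ \prod_{i=1}^ku_i(y_{j_i})\Big]=\mathbb Ev(M+k)\prod_{i=1}^k\int_{\mathcal B}u_i\,d\mu.\tag{9}$$
This follows by conditioning on the Poisson variable $M$.

**Lemma 6.** Assume (M$_p$).

(i) Every kernel with $[F]<\infty$ satisfies
$$\mathbb E\|I(F)\|^p\le C[F]^p+C\,\mathbf 1_{p>2}\int\|F(s)z\|^p\,d\mu.$$

(ii) Let $p=q+1$, $0\le w\le q$ and $\varepsilon>0$. Suppose $\sup_s\|G(s)\|+[F]\le C_0$ and $[D]\le\varepsilon$. Put
$$J=\sup_{\|z\|_\eta\le1}\int_0^T\|F(s)z\|^w\big(\varepsilon+\|D(s)z\|\big)\,ds.$$
Then
$$\mathbb E\Big[(1+\|I(G)\|)^{q-w}(1+\|I(F)\|)^w(\varepsilon+\|I(D)\|)\Big]\le C(\varepsilon+J).$$
The constant depends on the kernels only through $C_0$.

*Proof.* We begin with (ii). By scaling $D$, assume $\varepsilon=1$. Let
$$\mathcal B=\big\{(s,z):\max\{\|z\|_\eta,\|G(s)z\|,\|F(s)z\|,\|D(s)z\|\}>1\big\}.$$
Chebyshev's inequality on $\{\|z\|_\eta\le1\}$ gives $\mu(\mathcal B)\le C$. Let $y_j=(s_j,z_j)$, $j\le M$, be the atoms in $\mathcal B$.

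Write $I(F)=Z_F+\sum_{j\le M}F(s_j)z_j$, and similarly for $G$ and $D$. The remainder $Z_F$ consists of the drift integral, the Gaussian integral, the compensated integral over $\mathcal B^c$, and the deterministic term
$$-\int_{\mathcal B\cap\{\|z\|_\eta\le1\}}F(s)z\,d\mu.$$
Both deterministic terms are bounded, by Cauchy–Schwarz. Both stochastic terms have bounded variance, and the compensated integrand has norm at most one. By Gaussian moment bounds and Kunita's inequality, every moment of
$$Z=1+\|Z_G\|+\|Z_F\|+\|Z_D\|$$
is bounded. Moreover, $Z$ is independent of the atoms in $\mathcal B$.

Put
$$g=(1+\|z\|_\eta)^{q-w},\qquad f=(1+\|F(s)z\|)^w,\qquad d=1+\|D(s)z\|.$$
We claim that
$$\int_{\mathcal B}gd\;d\mu\le C,\qquad\int_{\mathcal B}gfd\;d\mu\le C(1+J).\tag{10}$$
It suffices to integrate $g\|Fz\|^i\|Dz\|^j$ for $i\in\{0,w\}$ and $j\in\{0,1\}$. By homogeneity, the time integral of $\|Fz\|^i\|Dz\|^j$ is at most $C\|z\|_\eta^{j}$ if $i=0$, and at most $J\|z\|_\eta^{i+j}$ if $i=w$. There are three cases.

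- On $\{\|z\|_\eta>1\}$, use this bound and $q-w+i+j\le p$.
- On $\{\|z\|_\eta\le1\}$ with $i+j\ge2$, use this bound and the second moment of the small jumps.
- On $\{\|z\|_\eta\le1\}$ with $i+j<2$, use $\|Fz\|^i\|Dz\|^j\le1+\|Fz\|^2+\|Dz\|^2$ and $\mu(\mathcal B)\le C$.

This proves (10).

The product in (ii) is at most
$$CZ^p(1+M)^p\Big(1+\sum_jg(y_j)\Big)\Big(1+\sum_jf(y_j)\Big)\Big(1+\sum_jd(y_j)\Big).$$
Expand, group the terms according to which indices coincide, and apply (9). Each resulting term is a bounded constant times at most three integrals of subproducts of $gfd$. At most one of these integrals contains $f$. Since $g,f,d\ge1$, (10) bounds each term by $C(1+J)$. This proves (ii).

For (i), normalize $[F]=1$ and use the same decomposition with $G=D=0$. Formula (9) gives
$$\mathbb E\|I(F)\|^p\le C+C\int_{\mathcal B}\|Fz\|^pd\mu.$$
If $p\le2$, the last integral is bounded. For $\|z\|_\eta\le1$, use $\|Fz\|^p\le1+\|Fz\|^2$. For $\|z\|_\eta>1$, use $\int_0^T\|Fz\|^pds\le C\|z\|_\eta^p$. ∎

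## 4. Proof of Theorem 1

Take $c_\varphi=1$. Put
$$a=\eta+\varrho,\qquad m=\max\{2,a\},\qquad b=(m-r)_+.$$
Then $r=a+2-\max\{w,1\}$, so
$$b=\big(\max\{w,1\}-\min\{a,2\}\big)_+.$$
Since $r>0$, we have $\beta+\varrho=a+1>0$. In particular, $\varphi$ is continuous on $H^\beta$. Throughout this section, $\|z\|_\eta\le1$.

**Step 1: spatial tails.** We show that, for $U\in\{X,X^h\}$ and $K\ge1$,
$$\mathbb E|\varphi(U)-\varphi(P_KU)|\le CK^{-r}.\tag{11}$$
Let $\Sigma\in\{S,S_h\}$ be the kernel of $U$. Choose
$$G=\Sigma\ \text{ into }H^\eta,\qquad F=P_{2K}\Sigma\ \text{ into }H^\beta,\qquad D=(P_{2K}-P_K)\Sigma\ \text{ into }H^{-\varrho}.$$
By (3) and (8), we have $\|G(s)\|\le1$, $[D]\le\varepsilon:=CK^{-a-1}$, and
$$[F]\le C,\qquad\|F(s)\|\le C\min\{K,s^{-1/2}\}.\tag{12}$$
It follows that
$$\int_0^T\|Fz\|^kds\le CK^{(k-2)_+}\qquad(k\ge0).\tag{13}$$
Cauchy–Schwarz and (13) with $k=2w$ give
$$\varepsilon+J\le C\varepsilon K^{(w-1)_+}\le CK^{-r}.$$

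By (5), the initial value contributes at most $C\|X_0\|$ to $\|P_{2K}U\|_\beta$. It contributes at most $C\varepsilon\|X_0\|$ to $\|(P_{2K}-P_K)U\|_{-\varrho}$. So (2) bounds $|\varphi(P_{2K}U)-\varphi(P_KU)|$ by $C(1+\|X_0\|)^{q+1}$ times the product in Lemma 6(ii). Independence gives
$$\mathbb E|\varphi(P_{2K}U)-\varphi(P_KU)|\le CK^{-r}.$$
Sum over the cutoffs $2^jK$. Since $U\in H^\beta$ almost surely, continuity and Fatou's lemma give (11).

**Step 2: time error at a fixed cutoff.** We show that, for $h>0$ and $1\le K\le h^{-1/2}$,
$$\mathbb E|\varphi(P_KX)-\varphi(P_KX^h)|\le ChK^b.\tag{14}$$
Let $G$ and $F$ be the pair $(P_KS,P_KS_h)$, with values in $H^\eta\times H^\eta$ and $H^\beta\times H^\beta$ respectively. Then (12) and (13) still hold.

Let $D=P_K(S_h-S)$, with values in $H^{-\varrho}$. By (4), its symbol multiplied by the weight $\Lambda^{-a/2}$ is at most
$$Ch\Lambda^{1-a/2}e^{-s\Lambda/4}\,\mathbf 1_{\Lambda\le K^2}$$
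in absolute value. Therefore
$$[D]\le\varepsilon:=ChK^{(1-a)_+},\qquad\|D(s)\|\le ChK^{(2-a)_+}.$$
Note that $\varepsilon\le ChK^b$. We check that $J\le ChK^b$.

*Case $w\le1$.* Cauchy–Schwarz and (13) give $J\le C\varepsilon$.

*Case $1<w<2$.* We have $\varepsilon\int_0^T\|Fz\|^wds\le C\varepsilon$. By (12) and Cauchy–Schwarz,
$$\int_0^T\|Fz\|^w\|Dz\|\,ds\le C[F]\Big(\int_0^Ts^{1-w}\|Dz\|^2ds\Big)^{1/2}\le Ch\sup_{1\le\Lambda\le K^2}\Lambda^{(w-a)/2}.$$
The second inequality follows mode by mode from $\int_0^\infty s^{1-w}e^{-s\Lambda/2}ds=C\Lambda^{w-2}$. The result is $ChK^{(w-a)_+}=ChK^b$.

*Case $w\ge2$.* By (13), $J\le CK^{w-2}\cdot hK^{(2-a)_+}=ChK^b$.

By (5), the initial error in $H^{-\varrho}$ is at most $C\varepsilon\|X_0\|$. Lemma 6(ii) now gives (14), as in Step 1.

**Step 3: choice of the cutoff.** For $h=0$, (11) is the assertion. Otherwise take $K=\min\{N,h^{-1/m}\}$ and compare successively
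$$X,\quad P_KX,\quad P_KX^h,\quad X^h,\quad P_NX^h.\tag{15}$$
By (11) and (14), the total error is at most
$$C\big(K^{-r}+hK^{(m-r)_+}\big)\le C\big(N^{-r}+h^{\min\{1,r/m\}}\big).\qquad∎$$

## 5. Proof of Theorem 4

Suppose a kernel $F$ has a symbol satisfying
$$\|f(\cdot,\lambda)\|_{L^k(0,T)}\le\varepsilon\Lambda^{\theta/2-1/k}\qquad\text{for }k\in\{2,\max\{2,p\}\}.\tag{16}$$
Apply (8) with $\sigma=\gamma-\theta$ and $\sigma'=\gamma-2/k$. Since $\gamma-1\le\eta$, Lemma 6(i) gives
$$\|I(F)\|_{L^p(\Omega;H^{\gamma-\theta})}\le C\varepsilon.$$
By (3), $S$ and $S_h$ satisfy (16) with $\theta=0$ and $\varepsilon=C$. Together with (5), this proves the uniform bound.

Now let $F=S-P_NS_h$ and $K=\min\{N,h^{-1/2}\}$.

- If $\Lambda\le K^2$, (4) gives $\|f\|_{L^k}\le Ch\Lambda^{1-1/k}$, and $h\Lambda\le h^{\min\{1,\theta/2\}}\Lambda^{\theta/2}$.
- If $\Lambda>K^2$, (3) gives $\|f\|_{L^k}\le C\Lambda^{-1/k}\le CK^{-\theta}\Lambda^{\theta/2-1/k}$.

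So (16) holds with $\varepsilon=C(N^{-\theta}+h^{\min\{1,\theta/2\}})$. By (5), the initial error in $H^{\gamma-\theta}$ is at most $C(h+K^{-\theta})\|X_0\|$. ∎

## 6. Proof of Theorem 2

Take $c_\varphi=1$. We reduce the weak error to a deterministic time integral of a function $\Phi$ that does not itself depend on time. Integration by parts then avoids the logarithm.

Let $V\subset H$ be finite-dimensional. Call $\Phi\in C^2(V)$ *normalized* if
$$\Phi'(0)=0,\qquad\|\Phi''(y)\|\le(1+\|y\|)^{p-2}.$$

**Lemma 7.** For $i=0,1$, let $U_i=x_i+I(F_i)$, where $x_i\in V$ and $F_i$ is a bounded kernel into $V$. Suppose
$$1+\|U_0\|_{L^p}+\|U_1\|_{L^p}\le\Gamma,\qquad\|\mathbb EU_1-\mathbb EU_0\|\le\Gamma\varepsilon.$$
Suppose also that, for every normalized $\Phi$ and every $z\in H^\eta$,
$$\Big|\int_0^T\big[\Phi(F_1(s)z)-\Phi(F_0(s)z)\big]ds\Big|\le\varepsilon\big(\|z\|_\eta^2+\|z\|_\eta^p\big).\tag{17}$$
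Then $|\mathbb E\varphi(U_1)-\mathbb E\varphi(U_0)|\le C\Gamma^p\varepsilon$, with $C$ independent of $V$.

*Proof.* Mollify $\varphi|_V$ with probability densities supported in balls of radius at most one. By dominated convergence, it suffices to treat $\varphi\in C^2(V)$ satisfying
$$\|\varphi^{(k)}(y)\|\le C(1+\|y\|)^{p-k}\qquad(k=1,2),$$
with $C$ independent of $V$.

Each $U_i$ is infinitely divisible. Take independent Lévy processes $\xi^0,\xi^1$ such that $\xi^i_1$ has the law of $U_i$. Their generators are
$$\begin{aligned}\mathcal L_i\phi(y)={}&\langle\phi'(y),\mathbb EU_i\rangle+\frac12\sum_k\int_0^T\phi''(y)(F_i\zeta_k,F_i\zeta_k)\,ds\\&+\int\!\!\int_0^T\big[\phi(y+F_iz)-\phi(y)-\langle\phi'(y),F_iz\rangle\big]\,ds\,\nu(dz).\end{aligned}$$
The functions $\mathcal L_i\varphi$ are continuous and grow at most like $\|y\|^{p-1}$. Doob's inequality gives $\mathbb E\sup_{t\le1}\|\xi_t^i\|^p\le C\Gamma^p$, so the local martingales in Itô's formula are martingales.

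Consequently, $(t_0,t_1)\mapsto\mathbb E\varphi(\xi^0_{t_0}+\xi^1_{t_1})$ has the continuous partial derivatives $\mathbb E\mathcal L_i\varphi(\xi^0_{t_0}+\xi^1_{t_1})$. Integrating along the segment from $(1,0)$ to $(0,1)$ gives
$$\mathbb E\varphi(U_1)-\mathbb E\varphi(U_0)=(\mathcal L_1-\mathcal L_0)\psi(0),\qquad\psi(y)=\int_0^1\mathbb E\varphi(y+\xi^0_{1-t}+\xi^1_t)\,dt.$$

We have $\|\psi'(0)\|\le C\Gamma^{p-1}$, which bounds the drift term by $C\Gamma^p\varepsilon$. We also have $\|\psi''(y)\|\le C\Gamma^{p-2}(1+\|y\|)^{p-2}$. Hence the functions
$$\tfrac12\psi''(0)(y,y)\qquad\text{and}\qquad\psi(y)-\psi(0)-\langle\psi'(0),y\rangle$$
are normalized after division by $C\Gamma^{p-2}$. Apply (17) to the first and sum over the $\zeta_k$. Apply it to the second and integrate against $\nu$. The sum and the integral are finite by (M$_p$). ∎

We now condition on $X_0=x$. Since $r_*>0$, we have $\eta+2/p>0$. By Theorem 4 and (5), we may use $\Gamma=C(1+\|x\|)$ below.

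**Step 1: spatial tails.** Let $U\in\{X,X^h\}$ have kernel $\Sigma$. Take $F_0=P_K\Sigma$ and $F_1=P_{2K}\Sigma$. Then $\|F_i(s)z\|\le CK^{\eta_-}\|z\|_\eta$. On the segment joining these two points, a normalized $\Phi$ satisfies
$$\|\Phi'\|\le CK^{(p-1)\eta_-}\big(\|z\|_\eta+\|z\|_\eta^{p-1}\big).$$
By monotonicity in $\lambda$ and (3) at $\Lambda=K^2$,
$$\int_0^T\|(F_1-F_0)(s)z\|\,ds\le CK^{-2-\eta}\|z\|_\eta.$$
Since $2+\eta-(p-1)\eta_-=r_*$, condition (17) holds with $\varepsilon=CK^{-r_*}$.

The last display with $z=\mathbb EL(1)$, together with (5), bounds the difference of the means by $C\Gamma K^{-2-\eta}$. Apply Lemma 7 and sum over the cutoffs $2^jK$. Since $U\in L^p(\Omega;H)$, dominated convergence gives
$$|\mathbb E\varphi(U)-\mathbb E\varphi(P_KU)|\le C\Gamma^pK^{-r_*}.\tag{18}$$

**Step 2: time error.** Let $h>0$ and $1\le K\le h^{-1/2}$. Put
$$v=P_Kz,\qquad u(s)=S(s)v,\qquad e(s)=(S_h-S)(s)v,\qquad E(s)=\int_0^se.$$
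On every retained mode $h\lambda\le1$, so
$$\int_0^\infty(s+h)\lambda^2e^{-s\lambda/2}ds\le C.$$
Using this and (4), and summing over modes, we obtain
$$\int_0^T\|e\|^2ds\le Ch\|v\|^2,\qquad\|E(T)\|\le Ch\|v\|,$$
$$\int_0^T(s+h)\|Au\|^2ds\le C\|v\|^2,\qquad\int_0^T\frac{\|E\|^2}{s+h}\,ds\le Ch^2\|v\|^2.$$

Let $\Phi$ be normalized, and put $B=(1+\|v\|)^{p-2}$. Both $u$ and $u+e$ have norm at most $\|v\|$. Taylor's formula gives
$$\Big|\int_0^T\big[\Phi(u+e)-\Phi(u)-\langle\Phi'(u),e\rangle\big]ds\Big|\le CBh\|v\|^2.$$
Since $u'=-Au$, integration by parts gives
$$\int_0^T\langle\Phi'(u),e\rangle\,ds=\langle\Phi'(u(T)),E(T)\rangle+\int_0^T\Phi''(u)(Au,E)\,ds.$$
Both terms on the right are at most $CBh\|v\|^2$ in absolute value. For the integral, use Cauchy–Schwarz with the weight $s+h$.

Since $\|v\|\le K^{\eta_-}\|z\|_\eta$, condition (17) holds for $F_0=P_KS$ and $F_1=P_KS_h$, with $\varepsilon=ChK^{p\eta_-}$. The bound on $E(T)$ with $z=\mathbb EL(1)$, together with (5), controls the means. Lemma 7 gives
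$$|\mathbb E\varphi(P_KX)-\mathbb E\varphi(P_KX^h)|\le C\Gamma^phK^{p\eta_-}.\tag{19}$$

**Step 3: conclusion.** Use the chain (15) with $K=\min\{N,h^{-1/2}\}$. Apply (18) and (19), noting that $1-p\eta_-/2=\min\{1,r_*/2\}$. For $h=0$, use (18) alone. Integrating over the law of $X_0$ completes the proof. ∎

## 7. Proof of Theorem 3

### 7.1 The noise

For $j\ge2$, write $\ell=2^j$ and $\lambda=\ell(\ell+1)$. Let $u_j,v_j$ be the spherical harmonics $Y_{\ell,0},Y_{\ell,1}$, normalized in $H^\eta$. Take mutually independent Brownian motions $B_j$ and Poisson processes $\Pi_j$ of rate $j^{-2}$. Set
$$L(t)=tY_{1,0}+\sum_{j\ge2}j^{-1}B_j(t)u_j+\sum_{j\ge2}\Pi_j(t)\big(v_j+(\log j)Y_{0,0}\big).$$
This process has all moments in $H^\eta$, because $\sum_jj^{-2}(1+\log j)^k<\infty$ for every $k$.

Put $x_j(f)=\langle f,u_j\rangle_\eta$ and $y_j(f)=\langle f,v_j\rangle_\eta$. With $a=\eta+\varrho$, the $L^2$ gradients of these functionals have $H^\varrho$ norm comparable to $\ell^a$.

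Fix $\vartheta\in C_c^\infty((0.98,1))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[0.985,0.995]$. We need three facts, for large $j$ or small $h$.

**(A) Gaussian modes.** The variables $x_j(X)$ and $x_j(X^h)$ are centred Gaussian, and
$$j^2\lambda\operatorname{Var}x_j(X)\to\tfrac12.$$
If $h\lambda\to1/16$, a geometric series shows that the corresponding limit for $X^h$ is $(2\pm1/16)^{-1}$. The plus sign belongs to the backward scheme. Since $\mathbb E\cos Z=e^{-\operatorname{Var}Z/2}$ for centred Gaussian $Z$,
$$1-\mathbb E\cos(\ell x_j(X))\ge cj^{-2},\qquad|\mathbb E\cos(\ell x_j(X))-\mathbb E\cos(\ell x_j(X^h))|\ge cj^{-2}.$$

**(B) Jump modes.** Consider the event that $\Pi_j$ has exactly one jump, whose age $s$ satisfies $e^{-s\lambda}\in[0.987,0.993]$. Its probability is at least $cj^{-2}\ell^{-2}$. Hence
$$\mathbb E\vartheta(y_j(X))\ge cj^{-2}\ell^{-2}.$$
By (4), the same bound holds for $X^h$ if $h\lambda\to0$.

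If instead $h\lambda\to1/16$, then $R<0.98$. A single jump gives $y_j(X^h)\in\{1,R,R^2,\dots\}$, where $\vartheta$ vanishes. Using $\vartheta(y)\le2y$ for $y\ge0$, together with (9) and (7), we get
$$\mathbb E\vartheta(y_j(X^h))\le2\,\mathbb E\big[y_j(X^h)\mathbf 1_{\Pi_j(T)\ge2}\big]=2j^{-2}\,\mathbb P(\Pi_j(T)\ge1)\int_0^TS_h\le Cj^{-4}\ell^{-2}.$$

**(C) The drift mode.** The numbers $d=\langle X,Y_{1,0}\rangle$ and $d_h=\langle X^h,Y_{1,0}\rangle$ are deterministic. For this mode the eigenvalue is $2$, and (7) gives
$$|d_h-d|=\tfrac12|R^n-e^{-2T}|\sim Te^{-2T}h.$$

### 7.2 Test functions for each scale

Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. If $\eta>0$, put $\chi_j(f)=\chi(\langle f,Y_{0,0}\rangle-\log j)$. Otherwise put $\chi_j=1$.

This factor serves only to make a later series locally finite. It equals one at $X$, and at each approximation, whenever $y_j\ne0$. Define
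$$\begin{aligned}\phi_j^1(f)&=\ell^{-a-1}\cos(\ell x_j(f)),\\ \phi_j^2(f)&=\ell^{w-a}\,\vartheta(y_j(f))\,\chi_j(f),\\ \phi_j^3(f)&=\phi_j^2(f)\sin\big(\ell^a(\langle f,Y_{1,0}\rangle-d)\big).\end{aligned}$$
We have $\|(\phi_j^1)'\|_\varrho\le C$. For $w>1$ and $i=2,3$,
$$\|(\phi_j^i)'(f)\|_\varrho\le C\ell^w\,\mathbf 1_{y_j(f)\ge0.98}\le C\|f\|_{\eta+w/q}^q.$$
The first inequality uses $a>0$ whenever $\chi_j$ is nonconstant. The second uses $\|f\|_{\eta+w/q}\ge\ell^{w/q}|y_j(f)|$. By interpolation, these functions belong to $\mathcal T(\varrho,q,w)$ with constants independent of $j$.

In each of the following cases, we obtain a test function $\phi_j$ whose weak error is at least $cj^{-2}\ell^{-r}$.

- **Space.** Take $N=\ell$, so that $P_N$ removes the modes of degree $\ell$. Use $\phi_j^1$ and (A) if $w\le1$. Use $\phi_j^2$ and (B) if $w>1$.
- **Time, with $\tau<1$ and $a\le2$.** Choose $h=T/n$ with $h\lambda\to1/16$, and use the same functions. Here $h^\tau\asymp\ell^{-r}$.
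- **Time, with $\tau<1$ and $a>2$.** Then $w>2$. Choose $h\sim\ell^{-a}$, so that $h\lambda\to0$, and use $\phi_j^3$. It vanishes at $X$. At $X^h$, the sine is deterministic, and by (C) its modulus tends to $\sin(Te^{-2T})>0$. By (B), the error is at least $cj^{-2}\ell^{w-a-2}=cj^{-2}\ell^{-r}$. Again $h^\tau\asymp\ell^{-r}$.

In both temporal cases, $P_{N(h)}$ retains every mode on which $\phi_j$ depends. In the remaining case $\tau=1$, the temporal claim follows directly from (C), with $\tilde\varphi(f)=\langle f,Y_{1,0}\rangle$.

### 7.3 A single test function

In each case above, put $\varphi_{\mathbf c}=\sum_jc_j\phi_j$ for an absolutely summable sequence $\mathbf c$. This function belongs to $C^1(H)$, for the following reasons.

For $\phi_j^1$, the series and its gradient converge uniformly, since $\varrho\ge0$. For $\phi_j^2$ and $\phi_j^3$, the series is locally finite on $H$. If $\eta>0$, this follows from the factor $\chi_j$. If $\eta\le0$, then $|y_j(f)|\le|\langle f,Y_{\ell,1}\rangle|$, so only finitely many $y_j$ reach $0.98$ on any ball of radius $1/2$.

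The required gradient bound holds for $\varphi_{\mathbf c}$ with constant $C\sum_j|c_j|$.

Let $\operatorname{err}_j$ denote the signed weak error for the $j$th discretization chosen above. By Theorem 1,
$$\mathbf c\mapsto j^3\,2^{jr}\operatorname{err}_j(\varphi_{\mathbf c})$$
is a bounded linear functional on the space of absolutely summable sequences. Its value at the $j$th unit vector has modulus at least $cj$. By the uniform boundedness principle, these functionals are unbounded at some $\mathbf c$. Since $\log N$ and $|\log h|$ are comparable to $j$ in the respective cases, this proves (i).

For (ii), first let $\eta<0$, and take $\phi_j=\ell^{-p\eta}\vartheta(y_j)$. Then $\phi_j'(0)=0$ and
$$\|\phi_j''(f)\|\le C\ell^{-(p-2)\eta}\,\mathbf 1_{y_j(f)\ge0.98}\le C(1+\|f\|)^{p-2}.$$
By (B), the error is at least $cj^{-2}\ell^{-r_*}$, both for $N=\ell$ and for $h\lambda\to1/16$.

If $\eta\ge0$, take $\phi_j=\ell^{-\eta}y_j$. These linear functionals have uniformly bounded norms on $H$. Their spatial error at $N=\ell$ is
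$$\ell^{-\eta}j^{-2}\,\frac{1-e^{-T\lambda}}\lambda\ge cj^{-2}\ell^{-r_*}.$$
The temporal claim follows from (C).

In both cases, the same uniform boundedness argument, now using Theorem 2, produces a single test function in $\mathcal S_p$. ∎
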